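\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cc}{\mathbf{c}}

\title{Generalized Blaschke--Santal\'o-type inequalities, \\ by a second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Courtade and Wang (2025), extending work of Nakamura and Tsuji, proved that Gaussian measures saturate a family of multimarginal entropy inequalities dual to many-function Blaschke--Santal\'o inequalities. We give a short elementary proof of their theorem in full generality. We minimize one functional over the probability measures on a product of balls, and multiply the minimizing marginals by affine functions. The second-order condition is a matrix inequality for the covariances, and the maximum entropy property of Gaussians finishes the proof. No symmetrization, doubling, transport duality or central limit theorem is needed. The same computation shows that every extremizer is Gaussian.
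\end{abstract}

\section{Introduction and Main Results}

Fix spaces $E_i=\R^{d_i}$ and weights $c_i>0$ for $1\le i\le n$, together with a symmetric matrix $Q$ on $E=E_1\oplus\dots\oplus E_n$. Points of $E$ are written $x=(x_1,\dots,x_n)$. By a \emph{tuple} we mean a list $\bmu=(\mu_1,\dots,\mu_n)$, where $\mu_i$ is a Borel probability measure on $E_i$ with finite second moments. Its couplings, that is, the probability measures on $E$ with marginals $\mu_1,\dots,\mu_n$, form the set $\Pi(\bmu)$. If $\mu_i$ has a density $p_i$, its entropy is $h(\mu_i)=-\int p_i\log p_i\,dx_i$. Because of the moment assumption, this lies in $[-\infty,\infty)$, and it is finite exactly when $p_i\log p_i$ is integrable. If $\mu_i$ has no density, we set $h(\mu_i)=-\infty$.

Our subject is the inequality
\begin{equation}\label{eq:main}
\sum_{i=1}^n c_i h(\mu_i)\le \sup_{\pi\in\Pi(\bmu)}\int_E\langle x,Qx\rangle\,d\pi+D
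\end{equation}
for centered tuples. We attach three constants in $(-\infty,+\infty]$ to it. The first two are those of \cite{CW}, and the third involves only matrices.

\begin{definition}
The best constant in \eqref{eq:main} is denoted by $D(\cc,Q)$ when $\bmu$ ranges over all centered tuples, and by $D_g(\cc,Q)$ when it ranges over centered Gaussian tuples. Positive definite matrices $A_i$ on $E_i$, $1\le i\le n$, are called \emph{admissible} if
\begin{equation}\label{eq:adm}
\langle z,Qz\rangle\le\frac12\sum_{i=1}^n c_i\langle z_i,A_i^{-1}z_i\rangle\qquad\text{for all } z\in E,
\end{equation}
and we put
\begin{equation}\label{eq:Dq}
D_q(\cc,Q):=\sup\Big\{\frac12\sum_{i=1}^n c_i\log\det(2\pi A_i)\;:\;(A_i)_{i=1}^n\text{ admissible}\Big\}.
\end{equation}
\end{definition}

The first equality below is the main theorem of Courtade and Wang \cite{CW}. We prove it by way of the second.

\begin{theorem}\label{thm:main}
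Every choice of $(\cc,Q)$ satisfies $D(\cc,Q)=D_g(\cc,Q)=D_q(\cc,Q)$.
\end{theorem}

The functional form of the result, also due to \cite{CW}, follows in a few lines.

\begin{theorem}\label{thm:functional}
Let $f_i:E_i\to\R\cup\{+\infty\}$ be Borel functions with $0<\int(1+|x_i|)e^{-f_i}dx_i<\infty$, and let $b_i$ be the mean of the probability density proportional to $e^{-f_i}$. If $\sum_i c_if_i(x_i)\ge\langle x,Qx\rangle$ for all $x\in E$, then
\begin{equation}\label{eq:functional}
\sum_{i=1}^n c_i\log\int_{E_i}e^{-f_i}dx_i\le D_g(\cc,Q)-\langle b,Qb\rangle,\qquad b=(b_1,\dots,b_n).
\end{equation}
The constant cannot be lowered, even for positive definite quadratic forms $f_i$.
\end{theorem}

Our argument also identifies the equality cases. These are determined in \cite{CW} for the barycenter inequality of Section~\ref{sec:app}, but we have not seen the statement for general $(\cc,Q)$.

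\begin{theorem}\label{thm:equality}
Suppose that $D(\cc,Q)<\infty$. A centered tuple gives equality in \eqref{eq:main} with $D=D(\cc,Q)$ if and only if $\mu_i=N(0,A_i)$ for admissible matrices $(A_i)_{i=1}^n$ attaining the supremum in \eqref{eq:Dq}.
\end{theorem}

Theorem~\ref{thm:functional} contains the functional Blaschke--Santal\'o inequality \cite{Ball,AKM}, which has short proofs by induction on the dimension \cite{Lehec} and by time reversal of martingales \cite{CFM}. The many-function problem was raised by Kolesnikov and Werner \cite{KW}. Nakamura and Tsuji \cite{NT} treated arbitrary $(\cc,Q)$ for even functions, using self-convolution and the central limit theorem. Milman, Nakamura and Tsuji \cite{MNT} have since carried that method over to forward-reverse Brascamp--Lieb inequalities for centered log-concave functions. For the form $\sum_{i<j}\langle x_i,x_j\rangle$ and even functions, Chen, Li, Xi and Xu \cite{CLXX} obtained a stronger inequality from optimal transport and the theory of maximal spacelike graphs.

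The closest work to ours is \cite{CW} itself. There, a doubling argument with measurably selected couplings reduces the problem to symmetric measures, and Kantorovich duality reduces it further to log-concave ones. After $Q$ is regularized, moment bounds for log-concave measures produce an extremizer. Repeated doubling and the central limit theorems for entropy and for $W_2$ then lead to a Gaussian extremizer. We also work with an extremal tuple, but ours exists by compactness of a ball, and we perturb it only once. Apart from textbook facts on weak convergence, the one result we quote is that Gaussians maximize entropy for a given covariance. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main} and depends on no other section's arguments.

\begin{remark}
The perturbation we use has several precedents. Multiplying a measure by a mean-one affine function is the elementary step of Eldan's stochastic localization \cite{Eldan,CE}, which suggested the present argument. Perturbing an optimal distribution by factors $1\pm t\ell$ is a familiar device in information theory \cite{GA}. Klartag \cite{Klartag} derived a covariance inequality for local minimizers of the volume product from a second variation along projective maps; see also \cite{BST}. What we add is the functional \eqref{eq:Psi}, for which a second-order condition of this kind yields the sharp global bound.
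\end{remark}

\section{Application to Wasserstein barycenters}\label{sec:app}

To show how \eqref{eq:Dq} is used, we recover the Talagrand-type inequality of \cite{CW} with its equality cases. Earlier versions under symmetry assumptions are in \cite{KW,NT}, and the case $n=2$ is due to Fathi \cite{Fathi}. By \cite{AC}, the infimum below is the cost of the Wasserstein barycenter problem with weights $\lambda_i$. We write $\gamma=N(0,\id)$, and $\KL$ for relative entropy.

\begin{corollary}
Let $n\ge2$, let $\lambda_1,\dots,\lambda_n>0$ sum to one, and let $\bmu$ be a centered tuple of measures on $\R^d$. Then
\[
\frac12\inf_{\pi\in\Pi(\bmu)}\int\sum_{i<j}\lambda_i\lambda_j|x_i-x_j|^2\,d\pi\le\sum_{i=1}^n\lambda_i(1-\lambda_i)\KL(\mu_i\|\gamma).
\]
Equality holds exactly when $\mu_i=N(0,A_i)$ with $A_iA_j=\id$ for all $i\ne j$. For $n\ge3$ this means that every $\mu_i$ is $\gamma$.
\end{corollary}

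\begin{proof}
Take $c_i=\lambda_i(1-\lambda_i)$ and $\langle x,Qx\rangle=\sum_{i<j}\lambda_i\lambda_j\langle x_i,x_j\rangle$. Expanding the squares turns the claim into \eqref{eq:main} with $D=\frac d2\log(2\pi)\sum_ic_i$. Given admissible $(A_i)$, put $z_i=A_i^{1/2}u$ in \eqref{eq:adm} and sum over $u$ in an orthonormal basis. Applying $s\ge1+\log s$ to the eigenvalues of $A_i^{1/2}A_j^{1/2}$, which are positive, we get
\[
\frac d2\sum_ic_i\ge\sum_{i<j}\lambda_i\lambda_j\Tr\big(A_i^{1/2}A_j^{1/2}\big)\ge\frac d2\sum_ic_i+\frac12\sum_ic_i\log\det A_i .
\]
Hence $\sum_ic_i\log\det A_i\le0$, and equality forces $A_iA_j=\id$ for $i\ne j$. Conversely, such matrices have $\sum_ic_i\log\det A_i=0$, and they are admissible because $2\langle z_i,z_j\rangle\le\langle z_i,A_i^{-1}z_i\rangle+\langle z_j,A_iz_j\rangle$. So $D_q(\cc,Q)=\frac d2\log(2\pi)\sum_ic_i$, and Theorems~\ref{thm:main} and~\ref{thm:equality} apply.
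\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For a tuple $\bmu$ with mean $m=(m_1,\dots,m_n)\in E$, set
\[
H(\bmu):=\sum_{i=1}^nc_ih(\mu_i),\qquad
V(\bmu):=\sup_{\pi\in\Pi(\bmu)}\int_E\langle x,Qx\rangle\,d\pi-\langle m,Qm\rangle .
\]
Equivalently, $V(\bmu)=\sup_\pi\int\langle x-m,Q(x-m)\rangle\,d\pi$. Neither $H$ nor $V$ changes when the $\mu_i$ are translated, so $D(\cc,Q)$ is the supremum of $H-V$ over all tuples, centered or not. We first record the continuity properties of $H$ and $V$, then compute their second variation, and finally apply it at a minimizer.

\subsection{Preliminaries}

We quote the following textbook facts.
\begin{enumerate}[(F1)]
\item A measure $\mu$ of finite entropy has positive definite covariance $K$, and $h(\mu)\le\frac12\log\det(2\pi eK)$, with equality exactly for Gaussians \cite[Theorem 8.6.5]{CT}.
\item Convergence in the quadratic Wasserstein distance $W_2$ is equivalent to weak convergence together with convergence of second moments \cite[Theorem 6.9]{Vil}. In particular, the probability measures on a closed ball $B$ form a compact space for $W_2$.
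\item On that space $h=\log\operatorname{vol}(B)-\KL(\,\cdot\,\|\mathrm{Unif}(B))$ is upper semicontinuous, since relative entropy is weakly lower semicontinuous \cite[Lemma 1.4.3]{DE}.
\end{enumerate}

\begin{lemma}\label{lem:cont}
The functional $V$ is continuous under $W_2$-convergence of the marginals. Moreover, $D(\cc,Q)$ is the supremum of $H-V$ over compactly supported tuples.
\end{lemma}

\begin{proof}
Let $\bmu,\bnu$ be tuples, and let $X$ have law in $\Pi(\bmu)$. Given $X$, draw each $Y_i$ so that $(X_i,Y_i)$ is a $W_2$-optimal coupling of $\mu_i$ and $\nu_i$. Then $Y$ has law in $\Pi(\bnu)$, and
\[
\big|\EE\langle X,QX\rangle-\EE\langle Y,QY\rangle\big|=\big|\EE\langle X-Y,Q(X+Y)\rangle\big|
\le\|Q\|\Big(\sum_iW_2(\mu_i,\nu_i)^2\Big)^{1/2}\big(2\EE|X|^2+2\EE|Y|^2\big)^{1/2}.
\]
The right side depends only on $\bmu$ and $\bnu$, and is symmetric in them, so it bounds the difference of the two suprema over couplings. Means are also $W_2$-continuous, and the first claim follows.

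For the second, let $H(\bmu)$ be finite and condition each $\mu_i$ on the ball $B_R$ of radius $R$ about the origin. As $R\to\infty$, the conditioned measure tends to $\mu_i$ in $W_2$ by (F2). Its entropy, $\log\mu_i(B_R)-\mu_i(B_R)^{-1}\int_{B_R}p_i\log p_i$, tends to $h(\mu_i)$ by dominated convergence.
\end{proof}

\subsection{The second variation}

\begin{lemma}\label{lem:var}
Let $H(\bmu)$ be finite. For each $i$, let $\ell_i\in L^\infty(\mu_i)$ have mean zero, and put $z_i=\int x_i\ell_i\,d\mu_i$. For small $|t|$, let $\bmu^t$ be the tuple with $d\mu_i^t=(1+t\ell_i)\,d\mu_i$. Then
\begin{align}
V(\bmu^t)+V(\bmu^{-t})-2V(\bmu)&\le-2t^2\langle z,Qz\rangle,\label{eq:V}\\
H(\bmu^t)+H(\bmu^{-t})-2H(\bmu)&=-t^2\sum_{i=1}^nc_i\int\ell_i^2\,d\mu_i+O(t^4).\label{eq:H}
\end{align}
\end{lemma}

\begin{proof}
The average of a coupling of $\bmu^t$ and a coupling of $\bmu^{-t}$ is a coupling of $\bmu$. Since $\bmu^{\pm t}$ has mean $m\pm tz$, this gives
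\[
V(\bmu^t)+\langle m+tz,Q(m+tz)\rangle+V(\bmu^{-t})+\langle m-tz,Q(m-tz)\rangle\le2V(\bmu)+2\langle m,Qm\rangle,
\]
which is \eqref{eq:V}. Next, the definition of entropy gives $h(\mu_i^t)+h(\mu_i^{-t})=2h(\mu_i)-\int\phi(t\ell_i)\,d\mu_i$, where
\[
\phi(u)=(1+u)\log(1+u)+(1-u)\log(1-u)=u^2+O(u^4).
\]
As $\ell_i$ is bounded, \eqref{eq:H} follows.
\end{proof}

\subsection{The equalities $D=D_g=D_q$}

Multiplying $\cc$ and $Q$ by the same positive number multiplies all three constants by that number. We may therefore assume that
\begin{equation}\label{eq:norm}
\frac12\sum_{i=1}^nc_id_i=1 .
\end{equation}
If $(A_i)$ is admissible and $\mu_i=N(0,A_i)$, then integrating \eqref{eq:adm} against any coupling gives $V(\bmu)\le1$. Thus
\begin{equation}\label{eq:easy}
H(\bmu)-V(\bmu)\ge\frac12\sum_ic_i\log\det(2\pi eA_i)-1=\frac12\sum_ic_i\log\det(2\pi A_i).
\end{equation}
So $D_q\le D_g\le D$, and it remains to prove $D\le D_q$.

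As in \cite{CW}, we first set aside the case where a diagonal block of $Q$ has a negative direction. Suppose $\langle v,Qv\rangle=-a<0$ for a unit vector $v$ in some $E_i$. Writing $z=sv+w$ with $w\perp v$, we have
\[
\langle z,Qz\rangle\le-as^2+2\|Q\||s||w|+\|Q\||w|^2\le\varepsilon s^2+\big(\|Q\|+\|Q\|^2/a\big)|w|^2
\]
for every $\varepsilon>0$. The last form is block diagonal and positive definite, so it defines admissible matrices. Letting $\varepsilon\to0$ shows that $D_q=+\infty$, and we are done. From now on the diagonal blocks of $Q$ are positive semidefinite. The product coupling then shows that $V\ge0$.

Fix a real number $\alpha<D(\cc,Q)$. We will show that $D_q(\cc,Q)\ge\alpha$.

\medskip\noindent\emph{Step 1: a minimizer.}
By Lemma~\ref{lem:cont}, there is $R$ such that the set $\mathcal X$ of tuples supported in the closed balls of radius $R$ contains a tuple with $V<H-\alpha$. Since $u\le e^{u-1}$, the functional
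\begin{equation}\label{eq:Psi}
\Psi:=V-e^{H-\alpha-1}\qquad(\text{with } e^{-\infty}=0)
\end{equation}
is negative at that tuple. By (F2), (F3) and Lemma~\ref{lem:cont}, $\mathcal X$ is compact and $\Psi$ is lower semicontinuous on it. Let $\bmu$ be a minimizer, and put
\[
\theta:=e^{H(\bmu)-\alpha-1}.
\]
The minimum is negative, so $\theta>V(\bmu)\ge0$. Hence every $\mu_i$ has finite entropy, and its covariance $K_i$ is positive definite.

\medskip\noindent\emph{Step 2: the matrices $K_i/\theta$ are admissible.}
Given $z\in E$, let $\ell_i(x_i)=\langle K_i^{-1}z_i,x_i-m_i\rangle$, where $m_i$ is the mean of $\mu_i$. This function is bounded on the ball, and
\begin{equation}\label{eq:ell}
\int\ell_i\,d\mu_i=0,\qquad\int x_i\ell_i\,d\mu_i=z_i,\qquad\int\ell_i^2\,d\mu_i=\langle z_i,K_i^{-1}z_i\rangle .
\end{equation}
The tuples $\bmu^{\pm t}$ of Lemma~\ref{lem:var} belong to $\mathcal X$. By convexity of the exponential,
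\[
e^{H(\bmu^{\pm t})-\alpha-1}\ge\theta+\theta\big(H(\bmu^{\pm t})-H(\bmu)\big).
\]
Minimality of $\bmu$, together with \eqref{eq:V} and \eqref{eq:H}, now gives
\[
0\le\Psi(\bmu^t)+\Psi(\bmu^{-t})-2\Psi(\bmu)\le-2t^2\langle z,Qz\rangle+\theta t^2\sum_ic_i\langle z_i,K_i^{-1}z_i\rangle+O(t^4).
\]
Dividing by $2t^2$ and letting $t\to0$, we obtain \eqref{eq:adm} for $A_i=K_i/\theta$.

\medskip\noindent\emph{Step 3: maximum entropy.}
By Step 2, \eqref{eq:norm} and (F1),
\[
D_q(\cc,Q)\ge\frac12\sum_ic_i\log\det(2\pi K_i/\theta)=\frac12\sum_ic_i\log\det(2\pi eK_i)-1-\log\theta\ge H(\bmu)-1-\log\theta=\alpha .
\]
Since $\alpha<D(\cc,Q)$ was arbitrary, the theorem is proved. \qed

\begin{remark}
The exponential in \eqref{eq:Psi} is what makes the restriction to balls harmless. At a maximizer of $H-V$ on $\mathcal X$, Steps 2 and 3 give only $H-V\le D_q+1-V$. One would like to deduce $V=1$ by dilating the maximizer, but dilation may leave $\mathcal X$. Under \eqref{eq:norm}, both $V$ and $e^H$ are homogeneous of degree two under dilations, so the scale is already accounted for in $\Psi$.
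\end{remark}

\section{Proof of Theorem \ref{thm:functional}}

The inequality is deduced as in \cite{CW}. Let $S_i^k=\{x_i:|x_i|\le k,\ |f_i(x_i)|\le k\}$ and $Z_i^k=\int_{S_i^k}e^{-f_i}dx_i$, which is positive for large $k$. Let $\mu_i^k$ have density $e^{-f_i}/Z_i^k$ on $S_i^k$, and let $b^k$ be the mean of the tuple $\bmu^k$. Then $h(\mu_i^k)=\log Z_i^k+\int f_i\,d\mu_i^k$. Integrating the hypothesis against any coupling gives $V(\bmu^k)\le\sum_ic_i\int f_i\,d\mu_i^k-\langle b^k,Qb^k\rangle$. By Theorem~\ref{thm:main},
\[
\sum_ic_i\log Z_i^k+\langle b^k,Qb^k\rangle\le H(\bmu^k)-V(\bmu^k)\le D_g(\cc,Q).
\]
Dominated convergence yields \eqref{eq:functional} as $k\to\infty$.

For sharpness, take $f_i(x_i)=\frac12\langle x_i,A_i^{-1}x_i\rangle$ with $(A_i)$ admissible. The hypothesis is then \eqref{eq:adm}, we have $b=0$, and the left side of \eqref{eq:functional} equals $\frac12\sum_ic_i\log\det(2\pi A_i)$. Its supremum is $D_q(\cc,Q)=D_g(\cc,Q)$. \qed

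\section{Proof of Theorem \ref{thm:equality}}

Assume \eqref{eq:norm}. The ``if'' part follows from \eqref{eq:easy} and Theorem~\ref{thm:main}. Conversely, let a centered tuple $\bmu$, with covariances $K_i$, maximize $H-V$. Then $H(\bmu)$ is finite, and Lemma~\ref{lem:var} gives
\[
\langle z,Qz\rangle\le\frac12\sum_ic_i\int\ell_i^2\,d\mu_i,\qquad z_i=\int x_i\ell_i\,d\mu_i,
\]
for all bounded mean-zero $\ell_i$. Both sides are continuous in $\ell_i\in L^2(\mu_i)$, so the inequality extends to all mean-zero $\ell_i\in L^2(\mu_i)$. Taking the linear functions in \eqref{eq:ell}, we see that $(K_i)$ is admissible.

Dilating every $\mu_i$ by $\sqrt s$ changes $H-V$ into $H(\bmu)+\log s-sV(\bmu)$. This is maximal at $s=1$, so $V(\bmu)=1$. Therefore
\[
D(\cc,Q)=H(\bmu)-1\le\frac12\sum_ic_i\log\det(2\pi K_i)\le D_q(\cc,Q)=D(\cc,Q).
\]
Thus $(K_i)$ attains the supremum in \eqref{eq:Dq}, and each $\mu_i$ gives equality in (F1). Hence $\mu_i=N(0,K_i)$. \qed

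\end{document}
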